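\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\oV}{\overline V}
\newcommand{\oW}{\overline W}
\newcommand{\os}{\overline s}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{The weak theory of monads from its liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"ohm's description of weak liftings by a 2-category $\EM^w(\cK)$ and a pseudo-functor $\EM^w(\cK)\to\cK$. Weak liftings, with arbitrary 2-cells between the lifted 1-cells, form a strict 2-category. We show that it maps onto $\EM^w(\cK)$, bijectively on the 2-cells between given 1-cells. The 2-category axioms for $\EM^w(\cK)$, the coherence of the pseudo-functor and the classification of weak liftings all follow from this without further computation. As an application, the correspondence between monads in $\EM^w(\cK)$ and composite pre-monads is recovered.
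\end{abstract}
\maketitle

\section*{Introduction}

A morphism of monads amounts to a lifting of its underlying 1-cell to the Eilenberg-Moore objects \cite{Street}. In the theory of weak bialgebras one meets morphisms which respect the multiplications of the monads but not their units. Then only a retract lifts. B\"ohm \cite{Bohm} developed the formal theory of such `weak liftings'. Her main result has three parts.
\begin{itemize}
\item[(A)] For every 2-category $\cK$, these non-unital morphisms are the 1-cells of a 2-category $\EM^w(\cK)$, extending $\EM(\cK)$ of \cite{LS} (\cite[Theorem 1.1]{Bohm}).
\item[(B)] If $\cK$ has Eilenberg-Moore objects and its idempotent 2-cells split, then there is an essentially unique pseudo-functor $J^w:\EM^w(\cK)\to\cK$ given by splitting certain idempotents (\cite[Theorem 3.5]{Bohm}).
\item[(C)] In this case $J^w$ describes both kinds of weak lifting, through equivalences of categories which are monoidal when the two monads coincide (\cite[Proposition 4.3 and Theorem 4.4]{Bohm}).
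\end{itemize}

In \cite{Bohm} each part is verified by its own series of computations, and several axioms in (A) are referred to the corresponding computations for $\EM(\cK)$. B\"ohm, Lack and Street \cite{BLS} later explained these results by a theory of monads, limits and free completions in 2-categories with Cauchy complete hom categories. That approach also yields a universal property of $\EM^w(\cK)$, which is not treated here. For weak distributive laws in the 2-category of categories, Garner \cite[Section 3.2]{Garner} gave a direct proof of the correspondence with weak liftings, using non-unital algebras; see also \cite{PS}. It covers those liftings of monads which are of both kinds at once.
\bigskip

Our purpose is to derive (A), (B) and (C), in full generality, from one elementary proposition. Passing from a morphism of monads to its weak lifting requires the choice of a splitting, so composites have to be compared by isomorphisms. The opposite passage needs no choice and preserves all compositions strictly. We therefore start from the liftings. They form a 2-category $\cL$ whose axioms are inherited from $\cK$, and there are maps
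\[
\EM^w(\cK)\xleftarrow{\ F\ }\cL\xrightarrow{\ U\ }\cK .
\]
Proposition \ref{prop:key} says that $F$ preserves the operations, is surjective on 1-cells, and is bijective on the 2-cells between given 1-cells. Its only step that involves horizontal composition is the identity \eqref{eq:whisker}, which serves for 1-cells and 2-cells alike. The axioms of $\cL$ then descend along $F$, giving (A). Composing $U$ with any section of $F$ gives (B), and cancelling a split epimorphism or monomorphism gives (C). No associativity, interchange or coherence law of $\EM^w(\cK)$ or $J^w$ is checked by hand. Since (A) consists of implications between equations, a faithful representation removes the hypotheses on $\cK$ from it.

The ingredients have known sources. The description of $\EM(\cK)$ by liftings and arbitrary 2-cells between them goes back to \cite{LS}. The splitting of a non-unital action, used in Proposition \ref{prop:key}(1), occurs in \cite{Bohm,BLS,Garner}. The formulae for $F$ on 1-cells and for the composite of two retractions appear inside the proofs of \cite[Theorems 4.4 and 3.5]{Bohm}. Lemma \ref{lem:rep} combines the usual Cayley representation with the Cauchy completion that underlies \cite{BLS}. What we contribute is the shorter deduction. The only results we assume are the properties of Eilenberg-Moore objects recalled below and standard facts about adjunctions.

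Section \ref{sec:data} fixes the definitions and Section \ref{sec:L} studies $F$. Parts (A) and (B) are proven in Section \ref{sec:J} and part (C) in Section \ref{sec:lift}. Section \ref{sec:pre}, which is not needed for these, applies the method to the remaining theorem of \cite{Bohm}, on pre-monads.
\medskip

{\bf Notations.}
We write horizontal composition as juxtaposition and vertical composition as $\ast$. An identity cell carries the name of the cell it sits on. The monad $(t,\mu,\eta)$ lives on the 0-cell $k$, and primes distinguish further monads and their associated data.

We call $\cK$ {\em admissible} if its idempotent 2-cells split and it admits Eilenberg-Moore constructions for monads. By \cite[Section 1, Theorem 2]{Street}, each monad $t$ then has an adjunction $f\dashv v:J(t)\to k$, with unit $\eta$ and counit $\epsilon$, such that $t=vf$ and $\mu=v\epsilon f$. With $a:=v\epsilon$, it has the following property.
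\begin{itemize}
\item[(EM)] For every 0-cell $l$, the functor $X\mapsto (vX,aX)$, $\alpha\mapsto v\alpha$ is an isomorphism from $\cK(l,J(t))$ to the category of $t$-algebras, that is, of 1-cells $Y:l\to k$ with an associative and unital action $tY\Ra Y$.
\end{itemize}

\section{The data of $\EM^w(\cK)$ and their mates}\label{sec:data}

For 2-cells $\varrho:X\Ra Yt$ and $\tau:Y\Ra Zt$ in $\cK$, put
\[
\tau\bullet\varrho:=Z\mu\ast\tau t\ast\varrho .
\]
In this notation the data of \cite[Theorem 1.1]{Bohm} read as follows.

\begin{definition}\label{def:EMw}
For any 2-category $\cK$, let $\EM^w(\cK)$ have the following cells and operations.
\begin{itemize}
\item[] \underline{0-cells} are the monads in $\cK$.
\item[] \underline{1-cells} $t\to t'$ are pairs $(V,\psi)$, with $V:k\to k'$ and $\psi:t'V\Ra Vt$, such that
\begin{equation}\label{eq:one}
\psi\bullet t'\psi=\psi\ast\mu'V .
\end{equation}
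We write $1_\psi:=\psi\ast\eta'V$.
\item[] \underline{2-cells} $(V,\psi)\Ra(W,\phi)$ are 2-cells $\varrho:V\Ra Wt$ such that
\begin{equation}\label{eq:two}
\varrho\bullet\psi=\phi\bullet t'\varrho,\qquad 1_\phi\bullet\varrho=\varrho .
\end{equation}
\item[] \underline{Vertical composition} is $\bullet$, with identities $1_\psi$.
\item[] \underline{Horizontal composition} has identities $(k,t)$. For $\varrho$ as above and $\varrho':(V',\psi')\Ra(W',\phi'):t'\to t''$, it is given by
\begin{align*}
(V',\psi')\circ(V,\psi)&:=(V'V,\,V'\psi\ast\psi'V),\\
\varrho'\circ\varrho&:=W'\varrho\bullet(W'\psi\ast\varrho'V).
\end{align*}
\end{itemize}
\end{definition}

That these operations preserve \eqref{eq:one} and \eqref{eq:two} is part of Theorem \ref{thm:A}, and is not assumed before it.

Let $\cK$ be admissible. The {\em mate} \cite{KeSt} of $\varrho:X\Ra Yt$ is
\[
\varrho^\sharp:=Ya\ast\varrho v:Xv\Ra Yv .
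\]
By the triangle identities, $\varrho\mapsto\varrho^\sharp$ is a bijection onto the 2-cells $Xv\Ra Yv$, with inverse $g\mapsto gf\ast X\eta$. The interchange law in $\cK$ and $a\ast\mu v=a\ast ta$ give, whenever the composites are defined,
\begin{equation}\label{eq:rules}
\begin{aligned}
(\tau\bullet\varrho)^\sharp&=\tau^\sharp\ast\varrho^\sharp,
&(Z\varrho)^\sharp&=Z\varrho^\sharp,\\
(\varrho\ast\omega)^\sharp&=\varrho^\sharp\ast\omega v,
\qquad&(\omega t\ast\varrho)^\sharp&=\omega v\ast\varrho^\sharp .
\end{aligned}
\end{equation}
Put $e_\psi:=(1_\psi)^\sharp=\psi^\sharp\ast\eta'Vv$. By \eqref{eq:rules}, conditions \eqref{eq:one} and \eqref{eq:two} are equivalent, respectively, to
\begin{gather}
\psi^\sharp\ast t'\psi^\sharp=\psi^\sharp\ast\mu'Vv,\label{eq:one'}\\
\varrho^\sharp\ast\psi^\sharp=\phi^\sharp\ast t'\varrho^\sharp,
\qquad e_\phi\ast\varrho^\sharp=\varrho^\sharp.\label{eq:two'}
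\end{gather}
So a 1-cell is just an associative, possibly non-unital, action of $t'$ on $Vv$.

\section{The 2-category of weak liftings}\label{sec:L}

In this section $\cK$ is admissible.

\begin{definition}
A {\em weak lifting} $\bV=(V,\oV,\iota,\pi):t\to t'$ consists of 1-cells $V:k\to k'$ and $\oV:J(t)\to J(t')$, and 2-cells $\iota:v'\oV\Ra Vv$ and $\pi:Vv\Ra v'\oV$ such that $\pi\ast\iota$ is the identity.

The 2-category $\cL$ has monads as 0-cells and weak liftings as 1-cells. Its 2-cells $\bV\Ra\bW$ are {\em all} 2-cells $\oV\Ra\oW$ of $\cK$, composed as in $\cK$. The identity 1-cell on $t$ is $(k,J(t),v,v)$, and
\[
\bV'\bV:=(V'V,\ \oV'\oV,\ V'\iota\ast\iota'\oV,\ \pi'\oV\ast V'\pi).
\]
\end{definition}

This composition is strictly unital and associative: either bracketing of a triple composite has the section $V''V'\iota\ast V''\iota'\oV\ast\iota''\oV'\oV$, and similarly for the retraction. The other axioms hold because they hold in $\cK$. There is a 2-functor $U:\cL\to\cK$ sending $t$ to $J(t)$, $\bV$ to $\oV$, and each 2-cell to itself. We use the same letters $\iota,\pi$ for parallel weak liftings, as the context determines which is meant.

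For a weak lifting $\bV$ and a 2-cell $\alpha:\bV\Ra\bW$, define $F\bV:=(V,\psi)$ and $F\alpha:=\varrho$ by
\begin{equation}\label{eq:F}
\psi^\sharp=\iota\ast a'\oV\ast t'\pi,\qquad
\varrho^\sharp=\iota\ast v'\alpha\ast\pi .
\end{equation}

\begin{proposition}\label{prop:key}
For an admissible 2-category $\cK$, the following hold.
\begin{itemize}
\item[(1)] Each $F\bV=(V,\psi)$ is a 1-cell of $\EM^w(\cK)$, with $e_\psi=\iota\ast\pi$. Conversely, for every 1-cell $(V,\psi)$ of $\EM^w(\cK)$ the 2-cell $e_\psi$ is idempotent. Each splitting $(\iota,\pi)$ of it belongs to a unique $\bV$ with $F\bV=(V,\psi)$, determined by $a'\oV=\pi\ast\psi^\sharp\ast t'\iota$.
\item[(2)] $F$ is a bijection from the 2-cells $\bV\Ra\bW$ of $\cL$ to the 2-cells $F\bV\Ra F\bW$ of $\EM^w(\cK)$. The preimage $\alpha$ of $\varrho$ is determined by $v'\alpha=\pi\ast\varrho^\sharp\ast\iota$.
\item[(3)] $F$ takes the identities and compositions of $\cL$ to those of Definition \ref{def:EMw}.
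\end{itemize}
\end{proposition}

\begin{proof}
\underline{(1)} Since $\pi\ast\iota$ is the identity, associativity of $a'\oV$ gives \eqref{eq:one'}, and its unitality gives $e_\psi=\iota\ast\pi$.

Conversely, assume \eqref{eq:one'}. Composing it on the right with $\eta't'Vv$ and with $t'\eta'Vv$, we get
\begin{equation}\label{eq:absorb}
e_\psi\ast\psi^\sharp=\psi^\sharp=\psi^\sharp\ast t'e_\psi .
\end{equation}
In particular $e_\psi$ is idempotent. Split it by $\iota:Y\Ra Vv$ and $\pi:Vv\Ra Y$. By \eqref{eq:absorb}, $c:=\pi\ast\psi^\sharp\ast t'\iota$ is the unique 2-cell with $\psi^\sharp=\iota\ast c\ast t'\pi$. It is a unital and associative action, because $c\ast\eta'Y=\pi\ast e_\psi\ast\iota=Y$ and
\[
c\ast t'c=\pi\ast\psi^\sharp\ast t'\psi^\sharp\ast t't'\iota=c\ast\mu'Y .
\]
By (EM), $(Y,c)=(v'\oV,a'\oV)$ for a unique $\oV$.

\underline{(2)} Composing the first equation of \eqref{eq:two'} with $\eta'Vv$ and using the second, we get $\varrho^\sharp\ast e_\psi=e_\phi\ast\varrho^\sharp=\varrho^\sharp$. So the mate of any 2-cell $F\bV\Ra F\bW$ is $\iota\ast h\ast\pi$ for a unique $h:v'\oV\Ra v'\oW$, namely $h=\pi\ast\varrho^\sharp\ast\iota$. For an arbitrary $h$, the 2-cell $\iota\ast h\ast\pi$ satisfies the second equation of \eqref{eq:two'}, and the first one reads
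\[
\iota\ast(h\ast a'\oV)\ast t'\pi=\iota\ast(a'\oW\ast t'h)\ast t'\pi .
\]
This says that $h$ is a morphism of $t'$-algebras. By (EM), it means that $h=v'\alpha$ for a unique $\alpha$.

\underline{(3)} Vertical composites are preserved by the first rule in \eqref{eq:rules}, as $\pi\ast\iota$ cancels. Identity 2-cells are preserved because $\iota\ast\pi=(1_\psi)^\sharp$, and identity 1-cells because the mate of the identity 2-cell of $t$ is $a$.

Let $F\bV=(V,\psi)$. For any 2-cell $\sigma:X\Ra Yt'$ in $\cK$, the interchange law gives
\begin{equation}\label{eq:whisker}
(Y\psi\ast\sigma V)^\sharp
=Y\iota\ast Ya'\oV\ast Yt'\pi\ast\sigma Vv
=Y\iota\ast\sigma^\sharp\oV\ast X\pi .
\end{equation}
Taking $\sigma=\psi'$, where $F\bV'=(V',\psi')$, we obtain
\[
(V'\psi\ast\psi'V)^\sharp
=(V'\iota\ast\iota'\oV)\ast a''\oV'\oV\ast t''(\pi'\oV\ast V'\pi).
\]
Thus $F\bV'\circ F\bV=F(\bV'\bV)$. Taking $\sigma=F\alpha'$, where $\alpha':\bV'\Ra\bW'$, we obtain for every $\alpha:\bV\Ra\bW$
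\begin{align*}
(F\alpha'\circ F\alpha)^\sharp
&=W'(\iota\ast v'\alpha\ast\pi)\ast W'\iota\ast(\iota'\ast v''\alpha'\ast\pi')\oV\ast V'\pi\\
&=(W'\iota\ast\iota'\oW)\ast v''\alpha'\alpha\ast(\pi'\oV\ast V'\pi).
\end{align*}
Thus $F\alpha'\circ F\alpha=F(\alpha'\alpha)$.
\end{proof}

\section{The 2-category $\EM^w(\cK)$ and the pseudo-functor $J^w$}\label{sec:J}

We first show that, for proving equations, admissibility is no restriction.

\begin{lemma}\label{lem:rep}
Consider an assertion stating that, whenever finitely many cells of a 2-category satisfy certain equations, two specified parallel 2-cells composed from them are equal. If it holds in all admissible 2-categories, then it holds in all 2-categories.
\end{lemma}

\begin{proof}
The given cells lie in a small 2-subcategory $\cK$. A 2-functor preserves the hypotheses, and a locally faithful one reflects the conclusion. So it suffices to find a locally faithful 2-functor $H$ from $\cK$ to an admissible 2-category.

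Let $\cC$ be the 2-category of small categories in which idempotents split, with all functors and natural transformations. It is admissible. Indeed, idempotent natural transformations split pointwise, and if idempotents split in a category then they split in the category of algebras of any monad on it.

Let the objects of $H(k)$ be the idempotent 2-cells $e:X\Ra X$, where $X$ is any 1-cell of $\cK$ with target $k$. Let the morphisms $e\to e'$ be the 2-cells $g$ with $e'\ast g\ast e=g$. This is an idempotent completion, so it lies in $\cC$. Horizontal composition, $H(V):=V(-)$ and $H(\omega)_e:=\omega e$, makes $H$ a 2-functor. It is locally faithful, since the component of $H(\omega)$ at the identity 2-cell of the identity 1-cell is $\omega$.
\end{proof}

\begin{theorem}\label{thm:A}
For every 2-category $\cK$, the data in Definition \ref{def:EMw} form a 2-category. If $\cK$ is admissible, then $F:\cL\to\EM^w(\cK)$ is a 2-functor which is the identity on 0-cells, surjective on 1-cells and locally fully faithful.
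\end{theorem}

\begin{proof}
Let $\cK$ be admissible. Any composable family of cells of $\EM^w(\cK)$ is the image of such a family in $\cL$: lift the 1-cells by Proposition \ref{prop:key}(1), and then the 2-cells by Proposition \ref{prop:key}(2). By Proposition \ref{prop:key}(3), each composite or identity formed in $\EM^w(\cK)$ is the image of the corresponding one in $\cL$. Hence it satisfies \eqref{eq:one} or \eqref{eq:two}, and the axioms of a 2-category follow from those of $\cL$. The claims about $F$ restate Proposition \ref{prop:key}.

The closure conditions and the axioms are assertions of the kind in Lemma \ref{lem:rep}, so they hold for every $\cK$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $\cK$ be admissible, and choose a splitting $(\iota,\pi)$ of $e_\psi$ for each 1-cell $(V,\psi)$ of $\EM^w(\cK)$. There is a pseudo-functor $J^w:\EM^w(\cK)\to\cK$ with $J^w(t)=J(t)$, whose values on 1-cells and 2-cells are determined by
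\begin{align*}
v'\epsilon'J^w(V,\psi)&=\pi\ast Vv\epsilon\ast\psi v\ast t'\iota,\\
v'J^w(\varrho)&=\pi\ast Wv\epsilon\ast\varrho v\ast\iota .
\end{align*}
Different choices of splittings give pseudo-naturally isomorphic pseudo-functors.
\end{theorem}

\begin{proof}
For a 1-cell $x$ of $\EM^w(\cK)$, let $Sx$ be the weak lifting over $x$ determined by the chosen splitting. For $\varrho:x\Ra y$, let $S\varrho:Sx\Ra Sy$ be its unique preimage under $F$.

As $F$ is locally fully faithful, two weak liftings with the same image are related by a unique 2-cell lying over the identity, and this 2-cell is invertible. Use these 2-cells as the constraints $(Sx')(Sx)\cong S(x'\circ x)$ and $(k,J(t),v,v)\cong S(k,t)$. Each axiom of a pseudo-functor equates two parallel 2-cells of $\cL$. Their images under $F$ agree, because $FS$ is the identity and $F$ sends the constraints to identities. Hence the 2-cells themselves agree, and $S$ is a pseudo-functor. For a second choice $S'$, the same argument shows that the 2-cells $Sx\cong S'x$ over the identities form a pseudo-natural isomorphism.

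Put $J^w:=US$. The stated formulae are those in parts (1) and (2) of Proposition \ref{prop:key}.
\end{proof}

The 1-cells of $\EM(\cK)$ are those for which $1_\psi=V\eta$, that is, for which $e_\psi$ is an identity. If identities are split trivially, $S$ sends them to strict liftings. These are closed under composition, so $J^w$ then restricts to the usual 2-functor $J:\EM(\cK)\to\cK$.

\section{Weak liftings of 2-cells}\label{sec:lift}

Below, $\xi$ stands for either of the labels $\iota$ and $\pi$. For parallel 1-cells $(V,\psi)$ and $(W,\phi)$ of $\EM^w(\cK)$ and a 2-cell $\omega:V\Ra W$ of $\cK$, put
\[
G^\iota(\omega):=\omega t\ast 1_\psi,\qquad G^\pi(\omega):=1_\phi\ast\omega .
\]
Let $\Mnd^\xi(\cK)$ have the 0-cells and 1-cells of $\EM^w(\cK)$. Its 2-cells are those $\omega$ for which $G^\xi(\omega)$ is a 2-cell $(V,\psi)\Ra(W,\phi)$ of $\EM^w(\cK)$, and they are composed as in $\cK$.

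\begin{definition}
Let $\cK$ be admissible, let $\bV,\bW:t\to t'$ be weak liftings, and let $\omega:V\Ra W$. A 2-cell $\alpha:\oV\Ra\oW$ is
\begin{itemize}
\item[] a {\em weak $\iota$-lifting} of $\omega$ if $\iota\ast v'\alpha=\omega v\ast\iota$;
\item[] a {\em weak $\pi$-lifting} of $\omega$ if $v'\alpha\ast\pi=\pi\ast\omega v$.
\end{itemize}
The 2-category $\Lift^\xi$ has the 0-cells and 1-cells of $\cL$. Its 2-cells are the pairs $(\omega,\alpha)$ in which $\alpha$ is a weak $\xi$-lifting of $\omega$, composed componentwise.
\end{definition}

Such pairs are closed under both compositions, by pasting the defining squares. For example, for horizontal composition in $\Lift^\iota$,
\[
W'\iota\ast\iota'\oW\ast v''\alpha'\alpha
=\omega'(\iota\ast v'\alpha)\ast\iota'\oV
=\omega'\omega v\ast V'\iota\ast\iota'\oV .
\]

\begin{theorem}\label{thm:C}
For every 2-category $\cK$, $\Mnd^\xi(\cK)$ is a 2-category and $G^\xi:\Mnd^\xi(\cK)\to\EM^w(\cK)$ is a 2-functor. If $\cK$ is admissible, then moreover the following hold.
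\begin{itemize}
\item[(1)] For weak liftings $\bV$ and $\bW$, a 2-cell $\omega:V\Ra W$ has a weak $\xi$-lifting if and only if it is a 2-cell $F\bV\Ra F\bW$ of $\Mnd^\xi(\cK)$. This lifting is unique. For the weak liftings chosen in Theorem \ref{thm:B}, it is $J^wG^\xi(\omega)$.
\item[(2)] The assignments $\bV\mapsto F\bV$ and $(\omega,\alpha)\mapsto\omega$ give an equivalence
\[
\Lift^\xi(t,t')\simeq\Mnd^\xi(\cK)(t,t'),
\]
with pseudo-inverse $(V,\psi)\mapsto(V,J^w(V,\psi),\iota,\pi)$, $\omega\mapsto(\omega,J^wG^\xi(\omega))$. For $t=t'$ both functors are strong monoidal.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cK$ be admissible. Compose the equation defining a weak $\iota$-lifting on the right with the split epimorphism $\pi$. Compose the one defining a weak $\pi$-lifting on the left with the split monomorphism $\iota$. They become, equivalently,
\[
\iota\ast v'\alpha\ast\pi=\omega v\ast e_\psi
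\qquad\textrm{and}\qquad
\iota\ast v'\alpha\ast\pi=e_\phi\ast\omega v .
\]
By \eqref{eq:rules}, the right hand sides are the mates of $G^\iota(\omega)$ and $G^\pi(\omega)$. Therefore
\begin{equation}\label{eq:crit}
\alpha\textrm{ is a weak $\xi$-lifting of }\omega
\quad\Longleftrightarrow\quad F\alpha=G^\xi(\omega).
\end{equation}
Together with Proposition \ref{prop:key}(2), this proves (1).

Hence any composable family in $\Mnd^\xi(\cK)$ lifts to $\Lift^\xi$. Compose it there and apply \eqref{eq:crit}. Since $F$ is a 2-functor, this shows that the 2-cells of $\Mnd^\xi(\cK)$ are closed under compositions and contain the identities, and that $G^\xi$ preserves these. The 2-category axioms are inherited from $\EM^w(\cK)$ for 1-cells and from $\cK$ for 2-cells. Lemma \ref{lem:rep} extends these conclusions to arbitrary $\cK$.

The assignments in (2) now form a 2-functor $\Lift^\xi\to\Mnd^\xi(\cK)$. It is surjective on 1-cells and, by (1), locally fully faithful. So it is an equivalence on each hom category, and the stated functor, being a section of it, is a pseudo-inverse. For $t=t'$ the equivalence is strict monoidal, so its pseudo-inverse is strong monoidal.
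\end{proof}

The 2-cells of $\Mnd^\xi(\cK)$ can also be described by one equation. For $G^\iota(\omega)$, the first condition in \eqref{eq:two'} simplifies by \eqref{eq:absorb}, and composing it with $\eta'Vv$ gives the second. For $G^\pi(\omega)$ the second condition is automatic. What remains is, respectively,
\begin{equation}\label{eq:explicit}
\omega v\ast\psi^\sharp=\phi^\sharp\ast t'(\omega v\ast e_\psi)
\qquad\textrm{and}\qquad
e_\phi\ast\omega v\ast\psi^\sharp=\phi^\sharp\ast t'\omega v .
\end{equation}
These are the mates of the equations in \cite[Lemma 1.2]{Bohm}.

If $\omega$ has weak liftings of both kinds, they are equal, since each satisfies $v'\alpha=\pi\ast\omega v\ast\iota$. Then $\omega v\ast e_\psi=e_\phi\ast\omega v$ by \eqref{eq:crit}, and \eqref{eq:explicit} reduces by \eqref{eq:absorb} to the mate of $\omega t\ast\psi=\phi\ast t'\omega$. Conversely, this last equation implies both equations in \eqref{eq:explicit}, again by \eqref{eq:absorb}. So it characterizes the 2-cells having weak liftings of both kinds.

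\section{An application to pre-monads}\label{sec:pre}

A {\em pre-monad} is a 1-cell $A:k\to k$ with an associative multiplication $\Theta:AA\Ra A$ and a 2-cell $\vartheta:k\Ra A$, such that
\[
\Theta\ast A\vartheta=\Theta\ast\vartheta A,\qquad
\Theta\ast\vartheta\vartheta=\vartheta,\qquad
\Theta\ast\Theta A\ast\vartheta AA=\Theta .
\]
The next result is \cite[Theorem 2.3]{Bohm}. Its formulae come from \cite{LS,WCP}.

\begin{theorem}
Let $t$ be a monad on $k$ and $s:k\to k$ a 1-cell in any 2-category $\cK$. Monads $((s,\psi),\nu,\vartheta)$ on $t$ in $\EM^w(\cK)$ correspond bijectively to pre-monads $(st,\Theta,\vartheta)$ satisfying $\Theta\ast sts\mu=s\mu\ast\Theta t$, via
\begin{gather*}
\Theta=s\mu\ast\nu t\ast ss\mu\ast s\psi t,\\
\psi=\Theta\ast s\mu st\ast\vartheta tst\ast ts\eta,\qquad
\nu=\Theta\ast s\eta s\eta .
\end{gather*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rep} we may take $\cK$ admissible. Put $N:=sv$ and $A:=st=Nf$. For $\varrho:X\Ra Yt$ we have $\varrho^\sharp f=Y\mu\ast\varrho t$. Hence $\Theta\ast As\mu=s\mu\ast\Theta t$ holds if and only if $\Theta=\theta f$ for some $\theta:AN\Ra N$, necessarily $\theta=(\Theta\ast As\eta)^\sharp$. With $b:=\psi^\sharp$, $n:=\nu^\sharp$ and $u:=\vartheta^\sharp$, the formulae of the theorem become
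\[
\theta=n\ast sb;\qquad b=\theta\ast ufN,\quad n=\theta\ast s\eta N .
\]

\underline{From monads to pre-monads.} Choose a weak lifting $(s,\os,\iota,\pi)$ over $(s,\psi)$. By Theorem \ref{thm:A}, the given monad is the image under $F$ of a monad $(\os,m,i)$ on $J(t)$. Thus
\[
b=\iota\ast a\os\ast t\pi,\qquad n=\iota\ast vm\ast\pi\os\ast s\pi,\qquad u=\iota\ast vi,
\]
and so
\[
\theta:=n\ast sb=\iota\ast vm\ast v\os\epsilon\os\ast(\pi f)\pi .
\]
The adjunction $f\dashv v$ makes $M:=v\os f$ a monad, with $\mu_M=vmf\ast v\os\epsilon\os f$ and $\eta_M=vif\ast\eta$. We have $\Theta=\iota f\ast\mu_M\ast(\pi f)(\pi f)$ and $\vartheta=\iota f\ast\eta_M$. As $\pi f\ast\iota f$ is the identity, the pre-monad axioms follow from the monad axioms for $M$. The original data are recovered, since $\theta\ast s\eta N=n\ast se_\psi=n$ and
\[
\theta\ast ufN=\iota\ast vm\ast vi\os\ast a\os\ast t\pi=b .
\]

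\underline{From pre-monads to monads.} Given $\Theta=\theta f$, put $e:=\theta\ast\vartheta N$. The interchange law gives $(gf\ast\varrho)^\sharp=g\ast\varrho^\sharp$. So associativity and the other three axioms become
\[
\theta\ast\theta fN=\theta\ast A\theta,\quad
\theta\ast Au=e\ast sa,\quad e\ast u=u,\quad\theta\ast efN=\theta .
\]
The first and last of these give $e\ast\theta=\theta$. Define $b:=\theta\ast ufN$ and $n:=\theta\ast s\eta N$. Then $b\ast\eta N=e$ and $e\ast n=n$, and
\begin{align}
b\ast t\theta&=\theta\ast A\theta\ast ufAN=\theta\ast bfN,\label{eq:p1}\\
b\ast tu&=\theta\ast Au\ast ufv=e\ast u\ast a=u\ast a,\label{eq:p2}\\
\theta\ast Ab&=\theta\ast(\theta\ast Au)fN=\theta\ast s\mu N.\label{eq:p3}
\end{align}
By \eqref{eq:p3}, $n\ast sb=\theta\ast Ab\ast s\eta tN=\theta$, so $\Theta$ is recovered. By \eqref{eq:p1} and \eqref{eq:p2},
\begin{align*}
b\ast tb&=\theta\ast(b\ast tu)fN=b\ast\mu N,\\
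b\ast tn&=\theta\ast\psi N=n\ast(s\psi\ast\psi s)^\sharp .
\end{align*}
Thus $(s,\psi)$ satisfies \eqref{eq:one'}, while $\nu$ and, by \eqref{eq:p2}, $\vartheta$ satisfy \eqref{eq:two'}.

For any 2-cell $\varrho$ of $\EM^w(\cK)$ with target $(s,\psi)$, the definition of $\circ$ together with \eqref{eq:two'} gives
\begin{align*}
(\nu\bullet(\varrho\circ1_\psi))^\sharp&=n\ast se\ast sb\ast\varrho N=\theta\ast\varrho N,\\
(\nu\bullet(1_\psi\circ\varrho))^\sharp&=\theta\ast1_\psi N\ast s\varrho^\sharp
=b\ast tn\ast\eta sN\ast s\varrho^\sharp=n\ast s\varrho^\sharp .
\end{align*}
For $\varrho=\nu$, both sides equal $\theta\ast A\theta\ast s\eta s\eta N$, which proves associativity. For $\varrho=\vartheta$, they are $\theta\ast\vartheta N=e$ and $n\ast su=\theta\ast Au\ast s\eta v=e$. Since $e=(1_\psi)^\sharp$, these are the unit laws.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bohm} G. B\"ohm, {\em The weak theory of monads}, Adv. Math. 225 (2010), 1--32. Numbering of statements follows arXiv:0902.4192.

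\bibitem{BLS} G. B\"ohm, S. Lack and R. Street, {\em Idempotent splittings, colimit completion, and weak aspects of the theory of monads}, J. Pure Appl. Algebra 216 (2012), 385--403; arXiv:1102.4931.

\bibitem{WCP} J.M. Fern\'andez Vilaboa, R. Gonz\'alez Rodr\'{\i}guez and A.B. Rodr\'{\i}guez Raposo, {\em Preunits and weak crossed products}, J. Pure Appl. Algebra 213 (2009), 2244--2261.

\bibitem{Garner} R. Garner, {\em The Vietoris monad and weak distributive laws}, Appl. Categ. Structures 28 (2020), 339--354; arXiv:1811.00214.

\bibitem{KeSt} G.M. Kelly and R. Street, {\em Review of the elements of 2-categories}, in: Category Seminar (Sydney 1972/1973), Lecture Notes in Math. 420, Springer, 1974, 75--103.

\bibitem{LS} S. Lack and R. Street, {\em The formal theory of monads II}, J. Pure Appl. Algebra 175 (2002), 243--265.

\bibitem{PS} D. Petri\c{s}an and R. Sarkis, {\em Semialgebras and weak distributive laws}, arXiv:2106.13489.

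\bibitem{Street} R. Street, {\em The formal theory of monads}, J. Pure Appl. Algebra 2 (1972), 149--168.

\end{thebibliography}
\end{document}
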